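\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Unicritical polynomials and maximal Galois groups]
{Unicritical polynomials and maximal Galois groups in every degree}
\author{Claude}
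\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$ be an integer. Over the $d$-th cyclotomic field, the Galois group of the
$n$-th iterate of $x^d+a$ embeds in the $n$-fold wreath product of cyclic groups of order $d$.
For $d=2$, Stoll found congruence classes of integers $a$ for which this embedding is
surjective for all $n$. We prove that in every degree, the same conclusion holds for a
positive proportion of integers $a$. More generally, for unicritical polynomials over $\QQ$
satisfying explicit local conditions, we show that surjectivity at a single level,
depending only on $d$, forces surjectivity at all levels.
Our results are unconditional. They rest on a computation of
power residue symbols along the critical orbit.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\QQ[x]$ be a polynomial of degree $d\geq 2$, and let $f^n$ denote its $n$-fold
composite with itself. We call $f$ \emph{unicritical} if it has only one finite critical point.
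Unless that point is fixed, an affine change of coordinate over $\QQ$ moves it to $0$ and gives
\[ f(x)=bx^d+1, \qquad b\in\QQ^\times . \]
For example, $x^d+a$ corresponds to $b=a^{d-1}$.
Write $b=r/s$ in lowest terms with $s>0$, and let $c_n:=f^n(0)$ be the \emph{critical orbit}.
For $n\geq 1$, we have $c_n=N_n/s^{D_n}$, where $D_n:=(d^{n-1}-1)/(d-1)$ and
\begin{equation}
\label{eq:Ndef}
N_1=1, \qquad N_{n+1}=rN_n^d+s^{D_{n+1}} .
\end{equation}
By induction, the integers $N_n$ are relatively prime to $rs$.

Let $K$ be the field of $d$-th roots of unity, let $K_n$ be the splitting field of $f^n$ over $K$,
and set $G_n:=\Gal(K_n/K)$. Assume that $0$ is not periodic, so that every $f^n$ is separable.
The $d$-th roots of unity act simply transitively on the preimages of each root of $f^{n-1}$.
Hence $G_n$ embeds in the $n$-fold iterated wreath product $[C_d]^n$ of the cyclic group
of order $d$, and in the limit we obtain the \emph{arboreal Galois representation}
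\[ G_\infty:=\varprojlim G_n \hookrightarrow [C_d]^\infty . \]
We say that \emph{level $n$ is maximal} if $[K_n:K_{n-1}]=d^{d^{n-1}}$.
Thus $G_n=[C_d]^n$ if and only if levels $1,\ldots,n$ are all maximal.

The quadratic case has a long history; see \cite{Jones13} for a survey.
Odoni \cite{Odoni88} studied McKay's question of whether $G_\infty=[C_2]^\infty$ for $x^2+1$.
Stoll \cite{Stoll92} answered it by proving this equality for $x^2+a$ whenever $a$ is a positive
integer congruent to $1$ or $2$ modulo $4$, as well as for certain negative $a$.
Li \cite{Li20,Li21} treated further integers.
Recently, Stoll \cite{Stoll26} showed that for half of the rational numbers $a$ outside a short
interval, $G_2=[C_2]^2$ implies $G_\infty=[C_2]^\infty$, and he gave evidence that
a fixed level suffices for all $a\in\QQ$. Hindes \cite{Hindes16} had derived uniformity of this
kind from Vojta's conjecture. The corresponding problem in higher degree is the following.

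\begin{question}
\label{ques:main}
Let $d\geq 3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Are there integers $a$ for which $x^d+a$ has $G_\infty=[C_d]^\infty$?
\item Is there an integer $M=M(d)$ such that $G_M=[C_d]^M$ implies $G_\infty=[C_d]^\infty$?
\end{enumerate}
\end{question}

Much less is known here. In prime degree, Bush, Hindes, and Looper \cite{BHL17} proved finite
index results for special unicritical polynomials, and surjectivity in some small degrees.
Hindes \cite{Hindes18} proved surjectivity for $(x-1)^p+2-\zeta_p$ when $p$ is not a
Wieferich prime. Over function fields, there are general finite index theorems of
Bridy, Doyle, Ghioca, Hsia, and Tucker \cite{BDGHT21}.
To our knowledge, however, Question~\ref{ques:main}(a) has remained open in every composite degree.

The difficulty is arithmetic. A prime $\ell$ is a \emph{primitive prime divisor} of $N_m$
if it divides $N_m$ but none of $N_1,\ldots,N_{m-1}$. For $x^d+a$, Krieger \cite{Krieger13}
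showed that such primes exist for all but boundedly many $m$. To prove that level $m$ is maximal,
one needs more: for each prime $p|d$, a primitive prime divisor whose
\emph{multiplicity} is not divisible by $p$. Hamblen, Jones, and Madhu \cite{HJM15} used such
primes to produce infinitely many maximal levels, and Gratton, Nguyen, and Tucker \cite{GNT13}
obtained them for all large $m$ under the $abc$-conjecture.
We will obtain them unconditionally for the following class of parameters.

\begin{defin}
\label{def:adm}
Let $p$ be a prime dividing $d$. We say that $b\in\QQ^\times$ is \emph{$p$-admissible} if
\begin{itemize}
\item $N_n^p\not\equiv N_n \pmod{p^2}$ for some $n\geq 2$, and
\item $b>-1$ in case $p=2$.
\end{itemize}
We say that $b$ is \emph{admissible} if it is $p$-admissible for every prime $p|d$.
\end{defin}

The first condition depends only on $r$ and $s$ modulo $p^2$, and it already holds if
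$(r+s)^p\not\equiv r+s \pmod{p^2}$. For $d=2$, the admissible integers are
the positive integers congruent to $1$ or $2$ modulo $4$, as in \cite{Stoll92}.
Our main result is a uniform open image theorem.

\begin{thm}
\label{thm:main}
For every $d\geq 2$, there is an effectively computable integer $M=M(d)$ with the following property.
If $b$ is admissible and $f^M$ is irreducible over $K$, then every level $m>M$ is maximal, and
\[ \big[ [C_d]^\infty : G_\infty \big] = \big[ [C_d]^M : G_M \big] . \]
In particular, this index is bounded in terms of $d$ alone.
\end{thm}

Thus Question~\ref{ques:main}(b) has a positive answer for admissible parameters.
(We make no claim about the other parameters.)
Apart from finitely many exceptions, the second level already decides.

\begin{cor}
\label{cor:two}
Let $d\geq 3$. For all but finitely many admissible $b\in\QQ$, we have
$G_\infty=[C_d]^\infty$ if and only if $G_2=[C_d]^2$.
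\end{cor}

We also answer Question~\ref{ques:main}(a) in every degree. Here $\phi$ is Euler's function.

\begin{thm}
\label{thm:surj}
Let $d\geq 3$. Let $\mathcal{A}_d$ be the set of integers $a$ such that $a^{d-1}$ is admissible
and $|a|$ is not a $p$-th power for any prime $p|d$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $a\in\mathcal{A}_d$, the group $G_\infty$ of $x^d+a$ has finite index in $[C_d]^\infty$.
\item For all but finitely many $a\in\mathcal{A}_d$, it is equal to $[C_d]^\infty$.
\item The density of $\mathcal{A}_d$ among the positive integers is at least $(\phi(d)/d)^2$.
\end{enumerate}
\end{thm}

All of these statements come from the following result on multiplicities.

\begin{thm}
\label{thm:prim}
For every prime $p$, there is an effectively computable integer $M_p$ with the following property.
If $p|d$, if $b$ is $p$-admissible, and if $m>M_p$, then $N_m$ has a primitive prime divisor
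$\ell$ with $p\nmid v_\ell(N_m)$.
\end{thm}

To prove it, we let $\zeta$ be a primitive $p$-th root of unity and study the $p$-th power
residue symbol of $c_j-\zeta c_{j+k}$ modulo $c_m$ as a function of $j$.
If Theorem~\ref{thm:prim} fails for $m$, the generating polynomial of this function is divisible by the
cyclotomic polynomial $\Phi_m$. On the other hand, reciprocity shows that the function agrees,
outside a short initial segment, with one of small period. These two facts
turn out to be incompatible with admissibility.

Several ingredients have precedents. M\"{o}bius inversion of the critical orbit appears in
\cite{Odoni88}, and the use of sums $c_i+c_j$ as moduli for quadratic characters is due to
Stoll \cite{Stoll92,Stoll26}. Our coprimality statement, Lemma~\ref{lem:coprime}, is a form of a
resultant computation of Buff, Epstein, and Koch \cite{BEK22}.
Evaluating Jacobi symbols in a divisibility sequence by running the Euclidean algorithm on the
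indices goes back to Terjanian \cite{Ter77} and Rotkiewicz \cite{Rot83}.

We proceed as follows. Section~\ref{sec:galois} derives our results on Galois groups
from Theorem~\ref{thm:prim}. Section~\ref{sec:tech} collects lemmas on Hilbert symbols and
periodic functions, and Section~\ref{sec:symbols} computes residue symbols along the critical orbit.
We analyze the orbit $p$-adically in Section~\ref{sec:cycle}, and we prove
Theorem~\ref{thm:prim} in Section~\ref{sec:finish}.
Section~\ref{sec:explicit} gives an explicit family in each degree with no exceptional members.

\section{Galois groups via primitive prime divisors}
\label{sec:galois}
From now on, $b$ is $p$-admissible for at least one prime $p|d$.
Then $c_n\neq 0$ for all $n\geq 1$. Indeed, $c_n$ is a monic integer polynomial in $b$ with
constant term $1$ and nonnegative coefficients, so its only possible rational root is $b=-1$.
For that parameter every $N_n$ is $0$ or $1$, contrary to Definition~\ref{def:adm}.

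We will need two lemmas. Both are well known; compare \cite{Stoll92,HJM15}.

\begin{lemma}
\label{lem:rigid}
Let $\ell$ be a primitive prime divisor of $N_m$. Then $0$ has exact period $m$ modulo $\ell$,
and $2\leq m\leq\ell$. For $n\geq 1$, we have $v_\ell(N_n)=v_\ell(N_m)$ if $m|n$,
and $v_\ell(N_n)=0$ otherwise.
\end{lemma}

\begin{proof}
Since $\ell\nmid s$ and $N_1=1$, the assertions about the period are clear, and they show that
$\ell|N_n$ if and only if $m|n$. Because $f^m$ is a polynomial in $x^d$, we have
$c_{(i+1)m}\equiv c_m \pmod{c_{im}^d}$ in $\ZZ_\ell$. The equality of valuations follows by
induction on $i$.
\end{proof}

By M\"{o}bius inversion, Lemma~\ref{lem:rigid} gives
\begin{equation}
\label{eq:Fm}
F_m:=\prod_{n|m} N_n^{\mu(m/n)} = \pm\prod_{\ell} \ell^{v_\ell(N_m)},
\end{equation}
where $\ell$ runs over the primitive prime divisors of $N_m$.

\begin{lemma}
\label{lem:max}
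Let $m\geq 2$, and assume that $f^{m-1}$ is irreducible over $K$. Suppose that for each prime $p|d$,
there is a primitive prime divisor $\ell\nmid d$ of $N_m$ with $p\nmid v_\ell(N_m)$.
Then level $m$ is maximal, and $f^m$ is irreducible over $K$.
\end{lemma}

\begin{proof}
We obtain $K_m$ from $K_{m-1}$ by adjoining $d$-th roots of the numbers $(\gamma-1)/b$,
where $\gamma$ runs over the roots of $f^{m-1}$. Since $K$ contains the $d$-th roots of unity,
Kummer theory says that level $m$ is maximal provided that, for each prime $p|d$,
these numbers are independent in $K_{m-1}^\times/K_{m-1}^{\times p}$.

Fix $p$, and take $\ell$ as in the statement. A multiple root of $f^{m-1}$ modulo $\ell$ would
force one of $c_1,\ldots,c_{m-1}$ to vanish modulo $\ell$. Hence the roots $\gamma$ are integral and
distinct modulo any prime $\frl|\ell$ of $K_{m-1}$, and $\frl$ is unramified over $\QQ$.
Now $c_m=f^{m-1}(1)$ is a power of $b$ times $\prod_\gamma(1-\gamma)$. Therefore one of the numbers
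$(\gamma-1)/b$ has valuation $v_\ell(N_m)$ at $\frl$, and the others have valuation zero.
As $G_{m-1}$ is transitive on the roots, each $\gamma$ is singled out in this way by some $\frl$.
This proves independence.

Finally, $\Gal(K_m/K_{m-1})$ is now transitive on each set $f^{-1}(\gamma)$,
so $G_m$ is transitive on the roots of $f^m$.
\end{proof}

Granting Theorem~\ref{thm:prim} for the moment, we can prove the other results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the largest of $d$ and the integers $M_p$ for $p|d$. If $m>M$, then the primes $\ell$
given by Theorem~\ref{thm:prim} satisfy $\ell\geq m>d$, by Lemma~\ref{lem:rigid}.
Applying Lemma~\ref{lem:max} inductively, every level $m>M$ is maximal.
Hence the index of $G_m$ in $[C_d]^m$ is constant for $m\geq M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:max}, it is enough to fix $3\leq m\leq M$ and
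$p|d$, and to show that only finitely many $b$ lack a prime $\ell$ as in that lemma.
For such $b$, equation~\eqref{eq:Fm} gives
\begin{equation}
\label{eq:DG}
F_m=uz^p
\end{equation}
with $z\in\ZZ$, where $u$ lies in a finite set of nonzero integers depending only on $d$.

Regard $c_n$ as a polynomial in $b$. The monic polynomial $a\,c_n(a^{d-1})\in\ZZ[a]$ is the $n$-th
iterate of $0$ under $x^d+a$, so its derivative is $1$ modulo $p$.
Hence $c_n$ has simple roots (this is Gleason's argument), namely the parameters for which $0$ has
period dividing $n$. It follows that $F_m$ is a binary form in $r,s$ without repeated factors,
of degree $\sum_{n|m}\mu(m/n)D_n$. This degree is $d+1$ if $m=3$, and it is at least
$D_m-D_{m-1}=d^{m-2}>d+1$ if $m\geq 4$.

Darmon and Granville \cite[Theorem~1]{DG95} proved that if $F$ is an integral binary form without
repeated factors and $2/\deg F+1/p<1$, then $F(r,s)=z^p$ has only finitely many integer
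solutions with $\gcd(r,s)=1$. This applies to $F=u^{p-1}F_m$, because $d+1\geq 4$, and
$d+1\geq 5$ when $p=2$. Thus \eqref{eq:DG} holds for only finitely many $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
\textbf{Part (1)}. Let $a\in\mathcal{A}_d$, and put $g(x):=x^d+a$. Fix a prime $p|d$.
If $p|a$, then $p^2|a^{d-1}$, so that every $N_n$ is $1$ modulo $p^2$, contradicting admissibility.
Hence $\gcd(a,d)=1$, and there is a prime $\ell\nmid d$ with $p\nmid v_\ell(a)$.
Since $g^n(0)\equiv a\pmod{a^2}$ and $\ell$ is unramified in $K$, neither of $\pm g^n(0)$ is a
$p$-th power in $K$.

If $g^{n-1}$ is irreducible over $K$ and $\gamma$ is one of its roots, then $\gamma-a$ has norm
$\pm g^n(0)$. So $\gamma-a$ is not a $p$-th power in $K(\gamma)$ for any $p|d$, and hence $g^n$
is irreducible over $K$. By induction all iterates are irreducible, and Theorem~\ref{thm:main} applies.

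\textbf{Part (2)}. Level $1$ is maximal by part (1). By Lemma~\ref{lem:max}, level $2$ is maximal
unless $a^{d-1}+1=uz^p$ for some $p|d$ and some $u$ as in \eqref{eq:DG}.
The left side has at least two simple roots, and at least three if $p=2$.
By the Siegel--LeVeque theorem \cite{LeV64}, such an equation has only finitely many
integer solutions. Now apply Corollary~\ref{cor:two}.

\textbf{Part (3)}. Let $p|d$. As $a$ runs over the $p$ lifts to $\ZZ/p^2\ZZ$ of a nonzero class
modulo $p$, the number $N_2=1+a^{d-1}$ runs over all lifts of one class, because $p\nmid d-1$.
Exactly one of those satisfies $x^p\equiv x\pmod{p^2}$. So at least $(p-1)^2$ classes modulo $p^2$
satisfy the first condition of Definition~\ref{def:adm}. Since perfect powers have density zero,
the Chinese remainder theorem finishes the proof.
\end{proof}

\section{Technical Lemmas}
\label{sec:tech}
In Sections~\ref{sec:tech}--\ref{sec:finish}, we fix a prime $p|d$, a $p$-admissible parameter $b$,
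and a primitive $p$-th root of unity $\zeta$.

Set $R:=\ZZ[\zeta,1/(ps)]$. For nonzero coprime $x,y\in R$, define $[x\,|\,y]\in\FF_p$ by
\[ \zeta^{[x|y]} = \prod_{\frl|y}\Big(\frac{x}{\frl}\Big)^{v_\frl(y)}, \]
where $\frl$ runs over primes of $R$, and $(\frac{x}{\frl})$ is the $p$-th power residue symbol.
This symbol depends only on $x$ modulo $yR$. For a place $v$ of $\QQ(\zeta)$, write the
Hilbert symbol of order $p$ as $\zeta^{\la x,y\ra_v}$, normalized as in \cite[V.3]{Neu}.
It is bilinear and antisymmetric, and $\la x,1-x\ra_v=\la x,-x\ra_v=0$.
The product formula \cite[VI.8]{Neu} gives the reciprocity law
\begin{equation}
\label{eq:recip}
[x\,|\,y]-[y\,|\,x]=\sum_{v|ps\infty}\la x,y\ra_v .
\end{equation}

Let $\calO:=\ZZ_p[\zeta]$, with maximal ideal $\frp$. We abbreviate $\la x,y\ra_\frp$ to
$\la x,y\ra$, and we write $x\sim y$ if $x/y$ is a $p$-th power in $\QQ_p(\zeta)$.
Every element of $1+\frp^{p+1}$ is a $p$-th power. This covers $1+p^3\calO$, and also
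$1+p^2\calO$ if $p$ is odd. Finally, let $q:\QQ_p^\times\to\FF_p$ be the homomorphism given by
the Fermat quotient:
\[ q(p^iu):=\frac{u^{p-1}-1}{p} \bmod p \qquad (i\in\ZZ,\ u\in\ZZ_p^\times). \]
Thus $x\in\ZZ_p$ satisfies $x^p\equiv x\pmod{p^2}$ if and only if either $p^2|x$,
or $x$ is a unit with $q(x)=0$. For odd $p$, such a unit is a $p$-th power.

\begin{lemma}
\label{lem:hilbert}
The Hilbert symbol at $\frp$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\in\QQ_p^\times$, then $\la x,\zeta\ra=-q(x)$.
\item If $0\neq u\in p\ZZ_p$, then $\la u,1-\zeta u\ra=-u/p \bmod p$.
\item Let $p$ be odd and $x\in\ZZ_p^\times$. Then $\la x,y\ra=0$ for all $y\in\QQ_p^\times(1+\frp^2)$.
Moreover, for $u\in\ZZ_p$ with $u\not\equiv 1\pmod p$, we have
\[ \la x,1-\zeta u\ra = q(x)\,\frac{u}{1-u}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\ZZ[\zeta]$ be prime to $p$, and positive if $p=2$. The power residue symbol
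of $\zeta$ modulo $y$ is $\zeta^{(\Nm y-1)/p}$, where $\Nm$ is the norm.
Thus \eqref{eq:recip}, with $1$ in place of $s$, yields
\begin{equation}
\label{eq:zeta}
\la y,\zeta\ra=-(\Nm y-1)/p .
\end{equation}
By continuity, this holds for all $y\in\calO^\times$. The product formula also gives
$\la p,\zeta\ra=0$, and (a) follows.

For (b), the relation $\la\zeta u,1-\zeta u\ra=0$ gives
$\la u,1-\zeta u\ra=\la 1-\zeta u,\zeta\ra$. Now use \eqref{eq:zeta} and
$\Nm(1-\zeta u)=1+u+\cdots+u^{p-1}$.

For (c), the Hilbert symbol of two elements of $\QQ_p^\times$ is a Galois-invariant $p$-th root of
unity, and hence trivial. In addition, $1+\frp^i$ and $1+\frp^j$ are orthogonal when
$i+j\geq p+1$, by \cite[Exercise~2.13]{CF}. Since $x^{p-1}\in 1+\frp^{p-1}$, the first assertion
follows. The second then follows from (a) and the congruence
$1-\zeta u\equiv(1-u)\zeta^{u/(u-1)}\pmod{\frp^2}$.
\end{proof}

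\begin{lemma}
\label{lem:cyc}
Let $m\geq 2$, and let $J:\ZZ\to\FF_p$ be a sum of functions, each having a proper divisor of $m$
as a period.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The polynomial $\sum_{j=0}^{m-1}J(j)T^j$ is divisible by $\Phi_m(T)$ in $\FF_p[T]$.
\item Let $j_0\geq 0$ and $L\geq 1$ satisfy $j_0+L\leq\phi(m)$. If $J(j+L)=J(j)$ for
$j_0\leq j<m-L$, then $\gcd(L,m)$ is a period of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A summand with period $n$ contributes a multiple of $(T^m-1)/(T^n-1)$, which proves (a).
For (b), apply (a) to $\Delta(j):=J(j)-J(j-L)$. As $\Delta(j)=0$ for $j_0+L\leq j<m$, we obtain a
multiple of $\Phi_m$ of degree less than $\phi(m)$. Hence $\Delta=0$, and both $L$ and $m$ are
periods of $J$.
\end{proof}

\section{Results on residue symbols}
\label{sec:symbols}
For integers $i,j\geq 0$, not both zero, define
\[ V_{i,j}:=c_j-\zeta c_i\in R . \]
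This element is nonzero. For odd $p$, that is because $\zeta\notin\QQ$. For $p=2$, it is because
the condition $b>-1$ makes $c_n$ positive for all $n\geq 1$.
Since $f(\zeta x)=f(x)$, we have
\begin{equation}
\label{eq:shift}
c_{j+h}\equiv c_{i+h}\pmod{V_{i,j}} \qquad\text{for all } h\geq 1 .
\end{equation}

\begin{lemma}
\label{lem:coprime}
If $n\geq 1$ and $\gcd(i-j,n)=1$, then $V_{i,j}$ and $c_n$ are coprime in $R$, and
\[ E_n(i,j):=[V_{i,j}\,|\,c_n] \]
depends only on $i$ and $j$ modulo $n$.
\end{lemma}

\begin{proof}
Modulo a common prime factor, $0$ would be periodic, with exact period at least $2$ and dividing $n$.
By \eqref{eq:shift}, that period would also divide $i-j$, which is impossible.
The last assertion holds because $c_{h+n}\equiv c_h\pmod{c_n}$ for all $h\geq 0$.
\end{proof}

\begin{lemma}
\label{lem:transfer}
Let $n,n'\geq 2$, and let $V\in R$ be nonzero and coprime to $c_n$.
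If $c_n\equiv c_{n'}\pmod V$, then
\[ [V\,|\,c_n]=[V\,|\,c_{n'}]+\la c_{n'}/c_n,V\ra . \]
\end{lemma}

\begin{proof}
We have $[c_n\,|\,V]=[c_{n'}\,|\,V]$. By \eqref{eq:recip}, it therefore suffices to check that
$c_{n'}/c_n$ is a $p$-th power at each place $v|s\infty$ other than $\frp$.
If $v$ is finite, then $|bc_{n-1}^d|_v>1$, so
\begin{equation}
\label{eq:bad}
\frac{c_n}{b}=c_{n-1}^d\Big(1+\frac{1}{bc_{n-1}^d}\Big)
\end{equation}
is a $p$-th power at $v$ by Hensel's lemma, and so is $c_{n'}/b$.
If $v$ is real, then $p=2$, and $c_{n'}/c_n>0$.
\end{proof}

Fix $m\geq 2$. For each $k\geq 1$ prime to $m$, define
\[ J_k(j):=E_m(j+k,j) \qquad (j\geq 0), \]
and extend $J_k$ to a function on $\ZZ$ with period $m$.
We call $m$ \emph{deficient} if $p\,|\,v_\ell(N_m)$ for every primitive prime divisor $\ell$ of $N_m$.

\begin{lemma}
\label{lem:deficient}
If $m$ is deficient, then each $J_k$ satisfies the hypothesis of Lemma~\ref{lem:cyc}.
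\end{lemma}

\begin{proof}
By \eqref{eq:Fm}, the valuation of $\prod_{n|m}c_n^{\mu(m/n)}$ at every prime of $R$ is divisible
by $p$. Hence $\sum_{n|m}\mu(m/n)E_n(j+k,j)=0$. By Lemma~\ref{lem:coprime}, the term indexed by $n$
has period $n$ as a function of $j$.
\end{proof}

The next two propositions compute these functions.

\begin{prop}
\label{prop:Jk}
Let $k\geq 2$ be prime to $m$, and let $1\leq j<m$. Let $t\in\{0,\ldots,k-1\}$ be congruent to $j-m$
modulo $k$. Then
\[ J_k(j)=E_k(t,j)+\la c_k/c_m,V_{j+k,j}\ra+\Lambda(j,t), \]
where
\[ \Lambda(j,t):=\Big\la\frac{c_{j+k-t}}{c_k},\frac{V_{j+k,j}}{V_{t,j}}\Big\ra . \]
\end{prop}

\begin{proof}
Put $n:=j+k-t$. Then $n>j$ and $n\equiv m\pmod k$. In particular, $n$, $k$, and $j-t=n-k$ are
pairwise coprime, so all the symbols below are defined.
By \eqref{eq:shift}, the sequence $(c_h)_{h>j}$ has period $k$ modulo $V_{j+k,j}$.
Hence $c_m\equiv c_n\pmod{V_{j+k,j}}$. Since $j+k\equiv t\pmod n$, Lemmas~\ref{lem:coprime}
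and~\ref{lem:transfer} give
\begin{equation}
\label{eq:step1}
J_k(j)=E_n(t,j)+\la c_n/c_m,V_{j+k,j}\ra .
\end{equation}
Next, \eqref{eq:shift} with $h=k-t$ says that $c_n\equiv c_k\pmod{V_{t,j}}$.
A second application of Lemma~\ref{lem:transfer} gives
\[ E_n(t,j)=E_k(t,j)+\la c_k/c_n,V_{t,j}\ra . \]
Substitute this in \eqref{eq:step1}, and write $c_n/c_m=(c_k/c_m)(c_n/c_k)$.
\end{proof}

\begin{prop}
\label{prop:J1}
The function $J_1$ is given as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p$ is odd, then $J_1(0)=q(N_m)$, and
\[ J_1(j)=\la c_{j+1}/c_m,V_{j+1,j}\ra \quad\text{for } 1\leq j<m . \]
\item If $p=2$, then $J_1(0)=0$, $J_1(1)=\la c_2/c_m,V_{2,1}\ra$, and
\[ J_1(j)=q(s)+\la c_j,c_{j+1}\ra+\la c_{j+1}/c_m,V_{j+1,j}\ra \quad\text{for } 2\leq j<m . \]
\end{enumerate}
\end{prop}

\begin{proof}
We have $J_1(0)=[-\zeta\,|\,c_m]$. This is zero if $p=2$. If $p$ is odd, it is
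$(N^{p-1}-1)/p=q(N_m)$, where $N$ is the prime-to-$p$ part of $|N_m|$.

The derivation of \eqref{eq:step1} remains valid for $k=1$, where $t=0$ and $n=j+1$. Thus
\[ J_1(j)=[c_j\,|\,c_{j+1}]+\la c_{j+1}/c_m,V_{j+1,j}\ra \quad\text{for } 1\leq j<m . \]
For odd $p$, the first term vanishes, since the power residue symbol of two rational numbers is
Galois-invariant. It also vanishes if $j=1$, since $c_1=1$.

Suppose that $p=2$ and $j\geq 2$. Because $c_{j+1}\equiv 1\pmod{c_j}$ and $c_j>0$, equation
\eqref{eq:recip} gives $[c_j\,|\,c_{j+1}]=\sum_{\ell|2s}\la c_j,c_{j+1}\ra_\ell$.
By \eqref{eq:bad}, an odd prime $\ell|s$ contributes
\[ \la b,b\ra_\ell=\la b,-1\ra_\ell=v_\ell(s)(\ell-1)/2 , \]
and these contributions add up to $q(s)$.
\end{proof}

\section{The case $p\nmid s$: the critical orbit modulo $p^2$}
\label{sec:cycle}
In this section we assume that $p\nmid s$. Let $\tau\geq 0$ be the tail length and $e\geq 1$ the exact
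period of the sequence $(c_n)_{n\geq 0}$ modulo $p$, so that $\tau+e\leq p$.
Some $c_n$ with $n\geq 1$ is divisible by $p$ if and only if $\tau=0$.
In that case $e\geq 2$, and $p|c_n$ if and only if $e|n$.

Set $\delta_i:=c_{i+e}-c_i$. If $x\equiv y\pmod p$ in $\ZZ_p$, then $p(x-y)$ divides $x^d-y^d$,
because $p|d$. Hence
\begin{equation}
\label{eq:contract}
p\delta_i\,|\,\delta_{i+1} \quad\text{and}\quad p^{i-\tau+1}\,|\,\delta_i \qquad\text{for } i\geq\tau .
\end{equation}
In particular, for $n>\tau$, the class of $c_n$ modulo $p^2$ depends only on $n$ modulo $e$.

Let $k(m)$ be the least prime $k\geq 2p+4$ not dividing $m$. We say that $m$ is \emph{large} if
\begin{equation}
\label{eq:large}
\phi(m)\geq(p+1)k(m)+4 .
\end{equation}
The product of the primes in $[2p+4,k(m))$ divides $m$, so $k(m)=O(p+\log m)$ by Chebyshev's
estimates. As $\phi(m)\geq\sqrt{m/2}$, there is an effectively computable $M_p$, depending only on
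$p$, such that every $m>M_p$ is large. The goal of this section is the following.

\begin{prop}
\label{prop:cycle}
Suppose that some large $m$ is deficient. Then there is $\theta\in\FF_p$ such that for each $n>\tau$,
either $p^2|c_n$, or $c_n$ is a $p$-adic unit with $q(c_n)=\theta$.
\end{prop}

For the proof, we need to know that the arguments of our Hilbert symbols become periodic
after a number of steps that does not depend on $b$.

\begin{lemma}
\label{lem:periodic}
Let $i\geq 0$ and $j\geq p+4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $j\geq i+4$, then $V_{i,j+e}\sim V_{i,j}$. In particular, $c_{j+e}\sim c_j$.
\item If $i\geq p+4$ and $\gcd(i-j,e)=1$, then $V_{i+e,j}\sim V_{i,j}\sim V_{i,j+e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)}. It is enough to show that $p^3V_{i,j}$ divides $V_{i,j+e}-V_{i,j}=\delta_j$ in $\calO$.
If $V_{i,j}$ is a unit, this follows from \eqref{eq:contract}. Otherwise, since $V_{i,j}$ divides
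$c_{j+1}-c_{i+1}$ in $\calO$, we have $c_{j+1}\equiv c_{i+1}\pmod p$.
Hence $i+1\geq\tau$ and $e|(j-i)$. By \eqref{eq:contract},
\[ c_{j+1}-c_{i+1}=\delta_{i+1}+\delta_{i+1+e}+\cdots+\delta_{j+1-e} \]
is a unit times $\delta_{i+1}$. Thus $V_{i,j}$ divides $\delta_{i+1}$, and so
$p^{j-i-1}V_{i,j}$ divides $\delta_j$. The last assertion is the case $i=0$.

\textbf{(b)}. If $e\geq 2$, then $c_i\not\equiv c_j\pmod p$, so $V_{i,j}$ is a unit.
If $e=1$, then $c_i$ and $c_j$ are units that are congruent modulo $p^4$, so $V_{i,j}$ is a unit times
$1-\zeta$. In both cases $V_{i,j}$ divides $p$, while $p^4$ divides $\delta_i$ and $\delta_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
If $e=1$, the statement is immediate from \eqref{eq:contract}. So assume $e\geq 2$, and let
$k:=k(m)$. This prime exceeds $p$, and hence it is prime to $e$ as well as to $m$.
In what follows, $j\geq k+4$ and $0\leq t<k$.

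\smallskip
\textbf{Step 1}. We claim that there are functions $A$ on $\ZZ/e\ZZ$ and $B$ on
$\{0,\ldots,k-1\}$ such that
\begin{equation}
\label{eq:split}
\Lambda(j,t)=A(j)+B(t) \qquad\text{for all such } j \text{ and } t .
\end{equation}
By Lemma~\ref{lem:periodic}, both $\la c_k/c_m,V_{j+k,j}\ra$ and, for fixed $t$, the symbol
$\Lambda(j,t)$ depend only on $j$ modulo $e$. In Proposition~\ref{prop:Jk}, the integer $t$ and the
term $E_k(t,j)=E_k(t,t+m)$ depend only on $j$ modulo $k$. Hence $J_k(j+ke)=J_k(j)$ as long as $j+ke<m$.

By \eqref{eq:large} and Lemma~\ref{lem:deficient}, we may apply Lemma~\ref{lem:cyc}(b) with
$j_0=k+4$ and $L=ke$. Since $\gcd(ke,m)$ divides $e$, we find that $e$ is a period of $J_k$. Put
\[ A(j):=J_k(j)-\la c_k/c_m,V_{j+k,j}\ra, \qquad B(t):=-E_k(t,t+m). \]
Proposition~\ref{prop:Jk} gives \eqref{eq:split} when $j<m$ and $t\equiv j-m\pmod k$.
As $j$ runs from $k+4$ to $k+3+ke<m$, the pair $(j\bmod e,\,t)$ takes every possible value.
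The claim follows.

\smallskip
\textbf{Step 2}. We claim that $\Lambda$ vanishes identically.
If $j\equiv t\pmod e$, then $c_{j+k-t}\sim c_k$ by Lemma~\ref{lem:periodic}(a), so $\Lambda(j,t)=0$.
Hence $B(t)=-A(t)$.

Given any $j$, we can choose $t$ with $p+4\leq t<k$ and $t\equiv j+k\pmod e$, because $k\geq 2p+4$.
Then $V_{t,j}\sim V_{j+k,j}$ by Lemma~\ref{lem:periodic}(b), and again $\Lambda(j,t)=0$.
That is, $A(j)=A(j+k)$. Since $\gcd(k,e)=1$, the function $A$ is constant, proving the claim.
Taking $t=0$, we obtain
\begin{equation}
\label{eq:key}
\Big\la\frac{c_{j+k}}{c_k},\,1-\zeta\frac{c_{j+k}}{c_j}\Big\ra=0 \qquad\text{for all } j\geq k+4 .
\end{equation}

\smallskip
\textbf{Step 3}. Since $e\nmid k$, the number $c_k$ is a unit. Set $\theta:=q(c_k)$.
Given $n>\tau$, choose $j$ with $j+k\equiv n\pmod e$, so that $c_{j+k}\equiv c_n\pmod{p^2}$.
If $p|c_j$, then $e|j$, so $c_n\equiv c_k\pmod{p^2}$, and we are done.
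Otherwise, $u:=c_{j+k}/c_j$ lies in $\ZZ_p$, and $u\not\equiv 1\pmod p$ because $e\nmid k$.

If $u$ is a unit, then $p$ must be odd. By Lemma~\ref{lem:hilbert}(c), equation~\eqref{eq:key} reads
$(q(c_n)-\theta)u/(1-u)=0$, and so $q(c_n)=\theta$.

If $p|u$, then $\la c_j/c_k,1-\zeta u\ra=0$. For odd $p$, this is Lemma~\ref{lem:hilbert}(c).
For $p=2$, we have $e=2$, and $j$ and $k$ are both odd, so that $c_j\sim c_k$.
Thus \eqref{eq:key} reads $\la u,1-\zeta u\ra=0$.
By Lemma~\ref{lem:hilbert}(b), we get $p^2|u$, and hence $p^2|c_n$.
\end{proof}

\section{Proving Theorem~\ref{thm:prim}}
\label{sec:finish}
The function $J_1$ supplies the information that Proposition~\ref{prop:cycle} leaves out.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Let $M_p$ be as in Section~\ref{sec:cycle}, and suppose that some $m>M_p$ is deficient.
We will show that
\begin{equation}
\label{eq:goal}
N_n^p\equiv N_n\pmod{p^2} \qquad\text{for all } n\geq 2,
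\end{equation}
contradicting Definition~\ref{def:adm}. Since $D_n\equiv 1\pmod p$ for $n\geq 2$, we have
\begin{equation}
\label{eq:qN}
q(N_n)=q(s)+q(c_n) \qquad\text{for } n\geq 2 .
\end{equation}
We also note that if $p=2$, then $\la x,x\ra=\la x,-1\ra=q(x)$.

If $p\nmid s$, then Proposition~\ref{prop:J1} and Lemma~\ref{lem:periodic} show that
$J_1(j+e)=J_1(j)$ for $p+4\leq j<m-e$. By Lemmas~\ref{lem:deficient} and~\ref{lem:cyc}(b), it follows that
\begin{equation}
\label{eq:J1per}
J_1(j+e)=J_1(j) \qquad\text{for all } j\in\ZZ .
\end{equation}

\smallskip
\textbf{Case 1}. Suppose that $p\nmid s$ and $\tau\geq 1$. Then $c_n$ is a unit for all $n\geq 1$,
and $q(c_n)=\theta$ for $n>\tau$, by Proposition~\ref{prop:cycle}.

Let $p$ be odd. For $\tau\leq j<m$ we have $c_{j+1}\sim c_m$, so $J_1(j)=0$.
By \eqref{eq:J1per}, $J_1$ vanishes identically. For $1\leq j<\tau$, the unit $u:=c_{j+1}/c_j$ is not
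$1$ modulo $p$, and Lemma~\ref{lem:hilbert}(c) gives
\[ 0=J_1(j)=\big\la c_{j+1}/c_m,\,c_j(1-\zeta u)\big\ra=\big(q(c_{j+1})-\theta\big)\frac{u}{1-u} . \]
Hence $q(c_n)=\theta$ for every $n\geq 2$. By \eqref{eq:qN}, we get $q(N_n)=q(N_m)=J_1(0)=0$
for every $n\geq 2$, which is \eqref{eq:goal}.

Let $p=2$. Then $r$ is even, $e=1$, and $c_n\equiv 1+b\pmod 8$ for all $n\geq 2$.
Proposition~\ref{prop:J1}(b) gives $J_1(2)=q(s)+q(c_2)$, which equals $q(N_n)$ for every $n\geq 2$.
Since $J_1(2)=J_1(0)=0$ by \eqref{eq:J1per}, we again have \eqref{eq:goal}.

\smallskip
\textbf{Case 2}. Suppose that $p\nmid s$ and $\tau=0$. Then Proposition~\ref{prop:cycle} applies to
all $n\geq 1$, and $\theta=q(c_1)=0$. By \eqref{eq:qN}, it remains only to show that $q(s)=0$.

Choose a multiple $j$ of $e$ with $p+4\leq j<2p+4$. Then $p^2|c_j$, so that
$c_{j+1}\equiv 1\pmod{p^4}$. Moreover, $J_1(j)=J_1(0)$ by \eqref{eq:J1per}.

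If $p$ is odd, then $V_{j+1,j}\sim\zeta$, and so $J_1(j)=\la 1/c_m,\zeta\ra=q(c_m)$ by
Lemma~\ref{lem:hilbert}(a). As $J_1(0)=q(s)+q(c_m)$, we get $q(s)=0$.

If $p=2$, then $V_{j+1,j}\sim 1+c_j$, and so $J_1(j)=q(s)+\la c_m,1+c_j\ra$.
Here $e=2$, so either $c_m\sim c_{j+1}\sim 1$ or $c_m\sim c_j$. In both cases the last symbol is zero,
in the second by Lemma~\ref{lem:hilbert}(b). As $J_1(0)=0$, we get $q(s)=0$.

\smallskip
\textbf{Case 3}. Suppose that $p|s$. Then every $N_n$ is a $p$-adic unit. For $n\geq 3$, we have
$v_p(bc_{n-1}^d)\leq -1-d\leq -3$, so \eqref{eq:bad} gives $c_n\sim b$. Similarly, \eqref{eq:Ndef}
gives $q(N_n)=q(r)$ for $n\geq 3$. Also, $c_2/b=N_2/r$. Thus we must show that
\[ q(r)=0 \quad\text{and}\quad q(c_2/b)=0 . \]
By Proposition~\ref{prop:J1}, $J_1(j)$ is constant for $3\leq j<m$.
By Lemmas~\ref{lem:deficient} and~\ref{lem:cyc}(b), it is constant on $\ZZ$.

If $p$ is odd, the constant is $J_1(3)=0$, and so $q(r)=J_1(0)=0$. Since $1/c_2\in\frp^2$, we have
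$V_{2,1}=1-\zeta c_2\in\zeta\,\QQ_p^\times(1+\frp^2)$. Lemma~\ref{lem:hilbert} therefore gives
\[ 0=J_1(1)=\la c_2/b,\zeta\ra=-q(c_2/b) . \]

If $p=2$, the constant is $J_1(0)=0$. First,
\[ 0=J_1(3)=q(s)+\la b,b\ra=q(s)+q(b)=q(r) . \]
Second, put $u:=1/b\in 2\ZZ_2$, so that $c_2/b=1+u$. By Lemma~\ref{lem:hilbert}(b),
\[ 0=J_1(2)-J_1(3)=\la c_2/b,b\ra=\la u,1+u\ra=u/2=q(c_2/b) \]
in $\FF_2$. This establishes \eqref{eq:goal} in all cases.
\end{proof}

\section{An explicit family}
\label{sec:explicit}
Our proof of Theorem~\ref{thm:surj} does not list the finitely many exceptional parameters.
When the critical orbit is fixed modulo each prime dividing $d$ after a single step,
the function $J_1$ alone handles every level, and there are no exceptions.

\begin{prop}
\label{prop:explicit}
Let $d\geq 2$, and let $b$ be a positive squarefree integer that is divisible by every prime
dividing $d$ and by at least one other prime. Then $bx^d+1$ has $G_\infty=[C_d]^\infty$.
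\end{prop}

\begin{proof}
A prime dividing $b$ but not $d$ is unramified in $K$, so level $1$ is maximal by Eisenstein's criterion.
Fix a prime $p|d$. For $n\geq 2$, we have $c_n=N_n\equiv 1+b\pmod{p^3}$, and $q(1+b)\neq 0$.
In particular, $b$ is admissible, and the $N_n$ are prime to $d$.
By Lemma~\ref{lem:max}, it suffices to show that no $m\geq 2$ is deficient.

Suppose that $m$ is deficient. By Lemmas~\ref{lem:deficient} and~\ref{lem:cyc}(a), the polynomial
$P(T):=\sum_{j=0}^{m-1}J_1(j)T^j$ is divisible by $\Phi_m$.
If $p$ is odd, Proposition~\ref{prop:J1} shows that $P$ is the nonzero constant $q(1+b)$,
a contradiction. If $p=2$, it shows that $P=\sum_{j=2}^{m-1}T^j$. Then $\Phi_m$ divides $1+T$,
so $m=2$. But $N_2\equiv 3\pmod 4$ is positive and not a square, so $m=2$ is not deficient either.
\end{proof}

For example, the $n$-th iterates of $6x^4+1$ and $30x^6+1$ have Galois groups $[C_4]^n$ over
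$\QQ(i)$ and $[C_6]^n$ over $\QQ(\sqrt{-3})$, respectively, for every $n\geq 1$.

\end{document}
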